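\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{nosep,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PpC}{\mathrm{P}p\mathrm{C}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\acleq}{\mathrm{acl}^{\mathrm{eq}}}
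\newcommand{\dcleq}{\mathrm{dcl}^{\mathrm{eq}}}
\newcommand{\alg}[1]{\overline{#1}}

\title{Imaginaries, lattices and pseudo $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that bounded pseudo $p$-adically closed fields weakly eliminate imaginaries in the geometric sorts. It rests on the module spanned by a definable set and does not use algebraically closed valued fields. Full elimination, the main theorem of Montenegro and Rideau-Kikuchi, follows when there is at most one $p$-adic valuation. With two or more valuations, we show that this theorem is false as stated, and that it becomes true once explicit finite covers of the lattice sorts are added.
\end{abstract}

\maketitle

\section*{Introduction}

A theory eliminates imaginaries when every class of a definable equivalence relation has a code, that is, a tuple fixed by exactly the automorphisms that fix the class. In a valued field, tuples of field elements do not suffice. Haskell, Hrushovski and Macpherson \cite{HHM} found what must be added in the algebraically closed case: the geometric sorts, whose points are lattices and elements of their reductions. Hrushovski, Martin and Rideau \cite{HMR} carried the result over to $\Qp$. Their proof, like the later one of Montenegro and Rideau-Kikuchi \cite{MR}, depends on \cite{HHM}. Both add one variable at a time, and so have to control germs of definable functions.

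The first part of this paper treats all the variables at once. Map a bounded definable set $X$ to a vector space by listing monomials, and let $E$ be the module spanned by the image. Because the residue field is finite, there are only finitely many modules between $p^lE$ and $E$, so each of them is algebraic over the code of $X$. One of them cuts out a set which meets $X$ and on which a prescribed polynomial is almost constant. This is Proposition~\ref{span}. For $\Qp$, weak elimination of imaginaries follows in a few lines.\medskip

The second part concerns pseudo $p$-adically closed fields, in which varieties obey a local-global principle with respect to the $p$-adic closures. These fields were studied by Grob, Haran, Jarden and Efrat \cite{Gro,HJ,EJ,Jar}, and the bounded ones by Montenegro \cite{Mon}. A bounded one has a finite number $n$ of $p$-adic valuations. Let $T$ be its theory, with constants for a countable elementary subfield and a copy of the geometric sorts for each valuation. The main theorem of \cite{MR} states that $T$ eliminates imaginaries. Gonz\'alez Leandro \cite{Gon} recently adapted that proof to valued pseudo algebraically closed fields, obtaining weak elimination in general and full elimination for one valuation.

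Theorem~\ref{main} gives weak elimination in $T$ for every $n$, and full elimination for $n\leq1$. \emph{For $n\geq2$, the statement of \cite{MR} is false}: Proposition~\ref{counter} exhibits an imaginary with no code. The geometric sorts cannot record how finite sets attached to different valuations are matched. Theorem~\ref{main} also gives full elimination, for every $n$, once sorts recording such matchings are added.

The outline of the proof, an extension property followed by amalgamation, is Hrushovski's \cite[Proposition 3.1]{HruPAC}. The idea of requiring invariance only of quantifier free formulas comes from \cite{MR}. The simplification is that Proposition~\ref{span} yields the extension property directly, and that amalgamation is only needed over a field. We therefore need neither \cite{HHM} nor the results of \cite{MR} on germs, density of definable types, orthogonality, algebraic closure and amalgamation over geometric points. Apart from standard algebra and model theory, the proof uses only Facts~\ref{pcf} and~\ref{ppc}.

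Lattices of polynomials were used by Hrushovski \cite{HruDef} and Johnson \cite{Joh} to code definable types. The points chosen in Proposition~\ref{span} are analogues of Fekete points. Our coding of finite sets is a linear version of Johnson's symmetric products of generic types. Sections~\ref{s:types} and~\ref{s:amalg} are essentially due to Jarden \cite{Jar} and Montenegro \cite{Mon}, and we include short proofs.\medskip

Section~\ref{S:lat} deals with one valuation. After preliminaries, Section~\ref{s:span} studies the span of a definable set and Section~\ref{s:prod} products of lattices. In Section~\ref{S:ppc}, we fix the setting and then describe types (Section~\ref{s:types}), prove extension (Section~\ref{s:ext}) and amalgamation (Section~\ref{s:amalg}), and code finite sets (Section~\ref{s:fin}). The theorem and the counterexample are in Section~\ref{s:main}.

\section{Imaginaries and lattices}\label{S:lat}

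\subsection{Preliminaries}

We work in a sufficiently saturated and homogeneous structure $M$, and definable sets may have parameters. If $\cG$ is a collection of sorts and $A\subseteq M^{\mathrm{eq}}$, then $\cG(A)$ is the part of $A$ lying in these sorts. A \emph{code} for an imaginary is a finite tuple interdefinable with it. Imaginaries are \emph{eliminated} in $\cG$ if each has a code in $\cG$. They are \emph{weakly eliminated} in $\cG$ if $e\in\dcleq(\cG(\acleq(e)))$ for every imaginary $e$.

A valuation $v$ on a field $K$ of characteristic zero is \emph{$p$-adic} if its residue field is $\mathbb{F}_p$ and $v(p)$ is the least positive value, which we denote by $1$. Its valuation ring $\cO$ then satisfies $\cO/p^l\cO=\Zz/p^l\Zz$. A \emph{lattice} is a finitely generated $\cO$-submodule of $K^m$ which spans $K^m$. Lattices are free, so they form the sort $\bS_m=\GL_m(K)/\GL_m(\cO)$.

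In this section, $M$ is any expansion of a $p$-adically valued field $(K,v)$, and $\cG$ consists of $K$ and the $\bS_m$.

\subsection{The span of a definable set}\label{s:span}

Consider the following hypothesis.
\begin{itemize}
\item[$(\dagger)$] Every non-empty definable subset of $\cO$ has an element of least valuation.
\end{itemize}

\begin{proposition}\label{span}
Assume $(\dagger)$. Let $A=\acleq(A)$ be small, let $X\subseteq\cO^m$ be non-empty and $A$-definable, let $P\in K[x_1,\dots,x_m]$ and let $l\geq1$. There are $a\in X$ and a $\cG(A)$-definable set $Z\subseteq K^m$ containing $a$ such that
\[P(Z)\subseteq P(a)(1+p^l\cO).\]
Moreover, $P(a)\neq0$ unless $P$ vanishes on all of $X$.
\end{proposition}

Note that the coefficients of $P$ need not lie in $A$.

\begin{proof}
Let $\nu:K^m\to K^d$ list the monomials up to the degree of $P$, starting with $1$. Then $P=\lambda\circ\nu$ for some linear form $\lambda$. Let $V$ be the $K$-span of $\nu(X)$, and let $E\subseteq\cO^d$ be its $\cO$-span. Choose a coordinate projection $\pi:K^d\to K^s$ which is bijective on $V$.

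By $(\dagger)$, there are $a_1,\dots,a_s\in X$ for which $\det(\pi\nu(a_1),\dots,\pi\nu(a_s))$ has least valuation. By Cramer's rule, the $\nu(a_j)$ form a basis of $E$. So $E$ is definable, and it is $A$-definable because it is $\Aut(M/A)$-invariant. Let $a$ be one of the $a_j$ with $v(P(a_j))$ least. Then $\lambda(E)=P(a)\cO$, which gives the last assertion. Put
\[E'=\cO\nu(a)+p^lE\qquad\text{and}\qquad Z=\nu^{-1}(E').\]

Since $E/p^lE$ is finite, $E'$ has finitely many conjugates over $A$, so it is $A$-definable. It is determined by the matrix of $(\pi|_V)^{-1}$ and the lattice $\pi(E')$, both of which lie in $\cG(A)$. Hence $Z$ is $\cG(A)$-definable.

For $x\in Z$, write $\nu(x)=t\nu(a)+p^ly$ with $t\in\cO$ and $y\in E$. The first coordinate shows that $t\in1+p^l\cO$. Applying $\lambda$ gives $P(x)\in P(a)(1+p^l\cO)$.
\end{proof}

\begin{remark}
Suppose that $M$ is a pure $p$-adically closed field. Every imaginary $e$ is a class $X\subseteq\cO^m$ of a $\emptyset$-definable equivalence relation. By Macintyre's theorem, $X$ is a Boolean combination of conditions saying that some $P_j(x)$ is a non-zero $r_j$-th power. Apply the proposition to each $P_j$ in turn, with $A=\acleq(e)$ and $l$ large, replacing $X$ by $X\cap Z$ each time. The intersection of the sets $Z$ meets the class, and every condition is constant on it. It is therefore a non-empty $\cG(A)$-definable subset of the class, so $e\in\dcleq(\cG(A))$.
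\end{remark}

\subsection{Products of lattices}\label{s:prod}

Identify $K^m$ with the space of linear forms in $y_1,\dots,y_m$, and let $y_0$ be a new variable. For a lattice $\Lambda\subseteq K^m$, put $\Lambda^+=\cO y_0+\Lambda$.

Any $P\in K[y_0,\dots,y_m]$ can be written as a polynomial in $y_0$ and a basis of $\Lambda$. Let $w_\Lambda(P)$ be the least valuation of its coefficients. This does not depend on the basis, and $w_\Lambda$ is a valuation by Gauss's lemma. Define $w'_\Lambda$ in the same way, with $py_0$ in place of $y_0$. The value of a finitely generated $\cO$-module of polynomials is the least value of its elements. It is additive on products of modules.

To a family $\Lambda_1,\dots,\Lambda_r$ of lattices in $K^m$, with repetitions allowed, we attach
\[\Pi=\Lambda_1^+\cdots\Lambda_r^+\qquad\text{and}\qquad U_j=\{P\in\Pi: w_{\Lambda_j}(P)>w_{\Lambda_j}(\Pi)\}.\]
Here $\Pi$ is a lattice in the space of forms of degree $r$, in which we use the monomial basis. Each $U_j$ is a module between $p\Pi$ and $\Pi$.

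\begin{lemma}\label{prod}
The lattice $\Pi$ determines the family up to order. Moreover, $U_j=U_k$ if and only if $\Lambda_j=\Lambda_k$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a lattice and $\gamma_j=w_\Lambda(\Lambda_j)$, so that $\gamma_j\geq0$ exactly when $\Lambda_j\subseteq\Lambda$. We have $w_\Lambda(\Lambda_j^+)=\min(0,\gamma_j)$ and $w'_\Lambda(\Lambda_j^+)=\min(-1,\gamma_j)$. Hence
\[w_\Lambda(\Pi)-w'_\Lambda(\Pi)=\#\{j:\Lambda_j\subseteq\Lambda\}.\]
If two families differ other than by their order, these counts differ at any $\Lambda$ which is minimal among the lattices occurring with different multiplicities. This proves the first assertion.

Now suppose that $\Lambda_j\not\subseteq\Lambda_k$. Choose $\ell_t\in\Lambda_t^+$ of least $w_{\Lambda_j}$-value for each $t$, taking $\ell_j=y_0$. Then $\ell_1\cdots\ell_r\notin U_j$. But $w_{\Lambda_k}(y_0)=0>w_{\Lambda_k}(\Lambda_j^+)$, so $\ell_1\cdots\ell_r\in U_k$.
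\end{proof}

\section{Pseudo $p$-adically closed fields}\label{S:ppc}

\subsection{Preliminaries}

All fields have characteristic zero, and $\alg L$ is the algebraic closure of $L$. A $p$-adically valued field is \emph{$p$-adically closed} if it has no proper $p$-adically valued algebraic extension. A \emph{$p$-adic closure} of a field is a $p$-adically closed algebraic extension.

\begin{fact}\label{pcf}
Let $L$ be $p$-adically closed, viewed in the language of rings.
\begin{enumerate}
\item We have $L\equiv\Qp$, and the valuation ring is $\emptyset$-definable. Relatively algebraically closed subfields of $L$ are $p$-adically closed elementary substructures \cite{PR}.
\item The field $L$ eliminates quantifiers once predicates are added for the sets of non-zero $r$-th powers \cite{Mac}.
\item An element of $L$ which is algebraic over a subfield is definable over it \cite{vdD}.
\end{enumerate}
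\end{fact}

A field $F$ is \emph{pseudo $p$-adically closed}, or $\PpC$, if an absolutely irreducible variety over $F$ has an $F$-point whenever it has a simple point in each $p$-adic closure of $F$. It is \emph{bounded} if it has finitely many extensions of each degree.

\begin{fact}\label{ppc}
Let $F$ be a $\PpC$ field.
\begin{enumerate}
\item Every elementary extension of $F$ is $\PpC$ \textup{(}\cite{Gro}, \cite[\S10]{Jar}\textup{)}.
\item Two $p$-adic closures inducing the same valuation on $F$ are $F$-isomorphic \cite[Theorem 10.8]{Jar}.
\item If $F$ is bounded, it has finitely many $p$-adic valuations \cite[Lemma 6.1]{Mon}.
\item Suppose that $v_1,\dots,v_n$ are all the $p$-adic valuations of $F$, with $p$-adic closures $F_1,\dots,F_n$. Let $W$ be an absolutely irreducible variety over $F$, and let $w_i\in W(F_i)$ be simple points. Then $W$ has $F$-points arbitrarily $v_i$-close to $w_i$ for all $i$ at once \cite[Lemma 3.6]{EJ}.
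\end{enumerate}
\end{fact}

\subsection{Notations}

\begin{notation}
Fix a bounded $\PpC$ field $F$, with $p$-adic valuations $v_1,\dots,v_n$ where $n\geq0$, and a countable elementary subfield $F_0$. Let $T$ be the theory of $F$ in the following language. The field sort carries the ring operations and constants for $F_0$. For each $i$ and $m$ there are sorts $\bS^i_m$ and $\bT^i_m$, with their projections from $\GL_m$. The first is the sort of lattices for $v_i$. The second is the quotient of $\GL_m$ by the invertible integral matrices for $v_i$ whose last column reduces to the last standard vector.

Let $M\succ F$ be sufficiently saturated and homogeneous, with field $K$. Let $\cO_i$ be the ring of $v_i$ in $K$, and $K_i$ a $p$-adic closure of $(K,v_i)$. From now on $\cO=\bigcap_i\cO_i$, with $\cO=K$ if $n=0$, and $\cG$ consists of $K$ and the $\bS^i_m$. The sorts $\bT^i_m$ matter only in the counterexample.
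\end{notation}

\begin{definition}
An extension $L$ of $F_0$ is \emph{full} if it is regular and $\alg L=\alg{F_0}L$. Equivalently, restriction $\Gal(L)\to\Gal(F_0)$ is an isomorphism of absolute Galois groups.
\end{definition}

Since $F_0$ is bounded, its elementary extensions $F$ and $K$ are full. We use two consequences of the definition freely.
\begin{itemize}
\item If $L$ is full and $L'\supseteq L$ is regular over $F_0$, then $L'$ is regular over $L$. Indeed, $L'$ is linearly disjoint from $\alg{F_0}L$ over $L$.
\item A field $L$ between $F_0$ and $K$ is full exactly when it is relatively algebraically closed in $K$. Indeed, in the latter case the bijection $\Gal(K)\to\Gal(F_0)$ factors through a surjection onto $\Gal(L)$.
\end{itemize}

By Galois theory, any $p$-adic closure $K'$ of $K$ equals $K\otimes_F(K'\cap\alg F)$, and $K'\cap\alg F$ is a $p$-adic closure of $F$. So $K$ has at most $n$ $p$-adic closures up to isomorphism. It is therefore a $\PpC$ field whose only $p$-adic valuations are the $v_i$. Fact~\ref{ppc}(iv), applied to the affine line, shows that $K$ is dense in $\prod_iK_i$.

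Let $\Pow^i_r$ be the set of elements of $K^\times$ which are $r$-th powers in $K_i$. By density, $\Pow^i_r=(K^\times)^r(1+p^l\cO_i)$ for large $l$, so this set is $\emptyset$-definable. The language of \cite{MR} has the same sorts as ours and further symbols induced by the $p$-adic closures. By Fact~\ref{pcf}(ii), those symbols are definable in $T$.

Finally, every subfield $L\subseteq K$ is the fraction field of $L\cap\cO$. Indeed, if $n\geq1$, then $x/(1+px^2)$ and $1/(1+px^2)$ lie in $\cO$ for all $x\in K$.

\subsection{Types and definable sets}\label{s:types}

\begin{lemma}\label{embed}
Let $L$ be a small regular extension of a subfield $D\subseteq K$. If $L$ embeds over $D$ in an elementary extension of each $K_i$, then it embeds over $D$ in $K$.
\end{lemma}

\begin{proof}
By saturation, it suffices to find a $K$-point on the locus over $D$ of each finite tuple $b$ from $L$. This locus is absolutely irreducible and $b$ is a simple point of it. So it has a simple point in each $K_i$, and hence a point in $K$.
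\end{proof}

\begin{proposition}\label{types}
If $L\subseteq K$ is small and full, then every $F_0$-embedding $\phi:L\to K$ is elementary in $M$.
\end{proposition}

\begin{proof}
By Galois theory, the relative algebraic closure of $L$ in $K_i$ is $L\otimes_{F_0}(K_i\cap\alg{F_0})$, and likewise for the full field $\phi(L)$. So $\phi$ extends to an isomorphism between these two fields. By Fact~\ref{pcf}(i), $\phi$ is elementary in $K_i$. In particular, it preserves $v_i$.

Let $L'\subseteq K$ be a small full field containing $L$. Then $L'/L$ is regular, and $\phi$ extends to an embedding of $L'$ in an elementary extension of each $K_i$. By Lemma~\ref{embed}, it extends to an embedding $L'\to K$. The same applies to $\phi^{-1}$. The $F_0$-isomorphisms between small full subfields thus form a back-and-forth system for $(K,v_1,\dots,v_n)$, the structure in which all the other sorts are interpreted.
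\end{proof}

\begin{corollary}\label{sets}
Let $X\subseteq K^m$ be definable over a small full subfield $L$. Then $X$ is a finite union of non-empty sets $\pi(W(K))$, where $W$ is a smooth absolutely irreducible affine variety over $L$ and $\pi:W\to\mathbb{A}^m$ is a morphism over $L$.
\end{corollary}

\begin{proof}
Let $a\in X$, and let $L'\subseteq K$ be a small full field containing $L(a)$. By Proposition~\ref{types}, every $L$-homomorphism $L'\to K$ sends $a$ into $X$. By saturation, the same holds with $L'$ replaced by some finitely generated $L$-subalgebra containing $a$. After inverting one element, this algebra is the coordinate ring of a smooth variety $W$, which is absolutely irreducible since $L'/L$ is regular. The tuple $a$ defines a morphism $\pi$ with $a\in\pi(W(K))\subseteq X$. By saturation again, finitely many such sets cover $X$.
\end{proof}

\begin{corollary}\label{min}
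Hypothesis $(\dagger)$ holds in $M$ for each $v_i$.
\end{corollary}

\begin{proof}
It suffices to consider a non-empty set $\pi(W(K))\subseteq\cO_i$ as above. Since $W$ has a $K$-point, Fact~\ref{ppc}(iv) shows that $W(K)$ is dense in $W(K_i)$. So $v_i$ takes the same finite values on $\pi(W(K))$ and on $\pi(W(K_i))$. The latter set is definable in $K_i$, which satisfies $(\dagger)$ because $\Qp$ does.
\end{proof}

\subsection{An extension result}\label{s:ext}

Let $A=\acleq(A)$ be small, and let $k=K\cap A$, a full field. We write $P^\sigma$ for the polynomial obtained by applying $\sigma$ to the coefficients of $P$.

\begin{proposition}\label{ext}
Let $\sigma\in\Aut(M/\cG(A))$, let $B\supseteq k$ be a small subfield of $K$, and let $b$ be a small tuple from $\cO$. There is $c\equiv_Ab$ such that:
\begin{enumerate}
\item $k(c)$ and $B$ are linearly disjoint over $k$;
\item $P(c)\in\Pow^i_r$ if and only if $P^\sigma(c)\in\Pow^i_r$, for all $P\in B[x]$ and all $i,r$.
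\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, we may assume that $b$ is finite. Let $I\subseteq K[x]$ be the ideal generated by the polynomials over $k$ that vanish at $b$. It is prime, since $k(b)/k$ is regular. For $c\equiv_Ab$, condition (i) says that $Q(c)\neq0$ for all $Q\in B[x]\smallsetminus I$. So fix an $A$-definable $X\subseteq\cO^m$ containing $b$, one polynomial $Q\notin I$, and finitely many triples $(P,i,r)$. By compactness, it suffices to find $c\in X$ with $Q(c)\neq0$ which satisfies (ii) for these triples.

The ideal of $X$ in $K[x]$ is $\Aut(M/A)$-invariant, so it is generated by polynomials over $k$. These vanish at $b$ and so lie in $I$. Thus $Q$ does not vanish on all of $X$, which settles the case $n=0$.

If $n\geq1$, Corollary~\ref{min} lets us use Proposition~\ref{span}. Apply it to $Q$ and $v_1$, and replace $X$ by $X\cap Z$. Now $Q$ vanishes nowhere on $X$. Next, for each triple in turn, apply it to $P$ and $v_i$ with $1+p^l\cO_i\subseteq\Pow^i_r$, and again replace $X$ by $X\cap Z$. At every step, $X$ remains non-empty and $A$-definable. Take any $c$ in the final set.

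The set $Z$ attached to $(P,i,r)$ is $\cG(A)$-definable, so it contains both $c$ and $\sigma^{-1}(c)$. Hence $P(c)\in\Pow^i_r$ if and only if $P(\sigma^{-1}(c))\in\Pow^i_r$. Applying $\sigma$ to the second condition gives (ii).
\end{proof}

\subsection{Amalgamation over fields}\label{s:amalg}

The next lemma is classical; see \cite[Lemma 2.5]{Cha}.

\begin{lemma}\label{acf}
Let $L_1$, $L_2$ and $C$ be subfields of $K$ containing a field $k$. If $L_1$ is algebraically independent from $L_2C$ over $k$, then
\[\alg{L_2C}\cap\bigl(\alg{L_1C}\cdot\alg{L_1L_2}\bigr)=\alg{L_2}\cdot\alg C.\]
\end{lemma}

\begin{proof}
Let $z$ lie in the left hand side. For some finite tuple $a$ from $L_1$, it is a rational function of a tuple $u$ algebraic over $C(a)$ and a tuple $w$ algebraic over $L_2(a)$. Fix this function and monic equations for $u$ and $w$. The existence of such $u$ and $w$, with all denominators non-zero, is a constructible condition on $a$ over $\alg{L_2C}$. By independence, the locus of $a$ over that field is defined over $\alg k$. So some tuple from $\alg k$ satisfies the condition too, and $z\in\alg{L_2}\cdot\alg C$. The other inclusion is clear.
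\end{proof}

The following is a form of Montenegro's amalgamation theorem \cite[Theorem 6.13]{Mon}.

\begin{proposition}\label{amalg}
Let $L_1$, $L_2$ and $C$ be as in Lemma~\ref{acf}, and assume that they and $k$ are small and full. Let $\tau:L_1C\to L_2C$ be an isomorphism over $C$ which maps $L_1$ onto $L_2$ and preserves every $\Pow^i_r$. Then there are maps $\phi_1,\phi_2:L_1C\to K$, elementary in $M$, such that
\[\phi_1|_C=\phi_2|_C,\qquad\phi_1|_{L_1}=\mathrm{id},\qquad\phi_2|_{L_1}=\tau|_{L_1}.\]
\end{proposition}

\begin{proof}
Consider the full fields $B=K\cap\alg{L_1C}$ and $D=K\cap\alg{L_1L_2}$, and put $N=BD$. By Lemma~\ref{acf} and fullness,
\[N\cap\alg{L_2C}\subseteq K\cap\alg{F_0}L_2C=L_2C,\]
where the equality holds because $K/F_0$ is regular. So $N/L_2C$ is regular. View $N$ as an extension of $L_1C$ through $\tau$. Then
\[\Omega=N\otimes_{L_1C}B\]
is a field, regular over the second factor $B$. It is therefore regular over $F_0$, and hence over the full field $D\subseteq N$.

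By Fact~\ref{pcf}(ii), $\tau$ is elementary in $K_i$. Since $B\subseteq K_i$ is algebraic over $L_1C$, the map $\tau$ extends to an embedding $B\to K_i$. Together with the inclusion of $N$, this embeds $\Omega$ in $K_i$ over $D$. Lemma~\ref{embed} now gives an embedding $\phi:\Omega\to K$ over $D$.

For $x\in B$, put $\phi_1(x)=\phi(x\otimes1)$ and $\phi_2(x)=\phi(1\otimes x)$. Both maps are elementary by Proposition~\ref{types}. The three identities hold because $1\otimes x=\tau(x)\otimes1$ for $x\in L_1C$, and $\phi$ fixes $L_1L_2$ pointwise.
\end{proof}

\subsection{Finite sets}\label{s:fin}

\begin{definition}
Let $\bR_m$ be the set of tuples $(\Lambda_1,\dots,\Lambda_n,\rho)$, where $\Lambda_i\in\bS^i_m$ and $\rho$ is a set of tuples $(U_1,\dots,U_n)$ with each $U_i$ an $\cO_i$-module between $p\Lambda_i$ and $\Lambda_i$.
\end{definition}

Since $\Lambda_i/p\Lambda_i\cong\mathbb{F}_p^m$, the set $\bR_m$ is interpretable, and it maps to $\prod_i\bS^i_m$ with finite fibers.

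\begin{proposition}\label{fin}
Let $e$ be an imaginary and $c$ a finite tuple from $\cG(\acleq(e))$. The set $\Sigma$ of conjugates of $c$ over $e$ has a code in $\cG$ if $n\leq1$. For every $n$, it has a code in $\cG\cup\bigcup_m\bR_m$.
\end{proposition}

\begin{proof}
If $n=0$, take the coefficients of $\prod_{c'\in\Sigma}(y_0+\sum_tc'_ty_t)$.

Assume $n\geq1$, and let $b$ be a coordinate of $c$ in the field sort. Any $\sigma\in\Aut(M/e)$ fixes the monic polynomial whose roots are the conjugates of $b$ over $e$. It also preserves each $\Pow^1_r$, so its restriction to $K$ is elementary in $K_1$. By Fact~\ref{pcf}(iii), $\sigma$ fixes $b$. All elements of $\Sigma$ thus have the same field coordinates, and it remains to code the lattice coordinates. Taking direct sums and padding with standard lattices, we may assume that
\[\Sigma=\{(\Lambda_{1j},\dots,\Lambda_{nj}):1\leq j\leq r\}\subseteq\prod_i\bS^i_m,\qquad r=|\Sigma|.\]

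Let $\Pi_i$ and $U_{ij}$ be attached to the family $(\Lambda_{ij})_j$ as in Section~\ref{s:prod}. If $n=1$, then $\Pi_1$ is a code for $\Sigma$ by Lemma~\ref{prod}.

In general, let $\rho=\{(U_{1j},\dots,U_{nj}):1\leq j\leq r\}$. An automorphism stabilizing $\Sigma$ fixes $(\Pi_1,\dots,\Pi_n,\rho)$. Conversely, by Lemma~\ref{prod}, an automorphism fixing $\Pi_i$ permutes the lattices $\Lambda_{ij}$, and it commutes with the injection $\Lambda_{ij}\mapsto U_{ij}$. If it fixes every $\Pi_i$ and also $\rho$, it therefore stabilizes $\Sigma$.
\end{proof}

\subsection{The elimination of imaginaries}\label{s:main}

\begin{theorem}\label{main}
The theory $T$ weakly eliminates imaginaries. If $n\leq1$, it eliminates imaginaries. For every $n$, it eliminates imaginaries once the sorts $\bR_m$ are added.
\end{theorem}

\begin{proof}
Let $e=f(a)$ be an imaginary, where $f$ is $\emptyset$-definable and $a$ is a tuple from $K$. Put $A=\acleq(e)$ and $k=K\cap A$. For weak elimination, we show that every $\sigma\in\Aut(M/\cG(A))$ fixes $e$.

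Let $L_1\subseteq K$ be a small full field containing $k(a)$, and let $L_2=\sigma(L_1)$. Proposition~\ref{ext}(i), applied to an enumeration of $L_1\cap\cO$, gives $\theta\in\Aut(M/A)$ with $\theta(L_1)$ linearly disjoint from $L_2$ over $k$. Replacing $L_1$, $a$ and $\sigma$ by $\theta(L_1)$, $\theta(a)$ and $\sigma\theta^{-1}$ changes none of $e$, $\sigma(e)$ and $L_2$. So we may assume that $L_1$ and $L_2$ are linearly disjoint over $k$.

Apply Proposition~\ref{ext} again to $L_1\cap\cO$, now with $B=L_1L_2$. We get a conjugate $C$ of $L_1$ over $A$ which is linearly disjoint from $L_1L_2$ over $k$. It contains a tuple $c$ with $f(c)=e$. By linear disjointness, $\sigma|_{L_1}$ and $\mathrm{id}_C$ combine into an isomorphism $\tau:L_1C\to L_2C$. By Proposition~\ref{ext}(ii), $\tau$ preserves each $\Pow^i_r$ on the ring $L_1[C\cap\cO]$, and hence on its fraction field $L_1C$.

Take $\phi_1$ and $\phi_2$ from Proposition~\ref{amalg}, and let $c^*=\phi_1(c)=\phi_2(c)$. Applying both maps to the relation $f(a)=f(c)$ gives
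\[e=f(a)=f(c^*)=f(\sigma(a))=\sigma(e).\]
This proves weak elimination.

We can now write $e=g(b)$, with $g$ $\emptyset$-definable and $b$ a finite tuple from $\cG(A)$. The set of conjugates of $b$ over $e$ is $e$-definable, and $g$ has constant value $e$ on it. A code for this set is therefore a code for $e$, and Proposition~\ref{fin} gives the other two assertions.
\end{proof}

\subsubsection{The failure with two valuations}

Every value of $n$ occurs. By the intersection theorem of \cite{EJ}, there is a $\PpC$ field with exactly $n$ $p$-adic valuations whose absolute Galois group is a free product of $n$ copies of $\Gal(\Qp)$. This group is finitely generated, so the field is bounded.

Let $H=\Zz+p\cO=\{0,\dots,p-1\}+p\cO$, a $\emptyset$-definable additive subgroup of $K$. By density and saturation, there is $a\in K$ such that $v_j(a)<v_j(F_0^\times)$ for all $j$.

\begin{proposition}\label{counter}
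If $n\geq2$, the coset $a+H$ has no code in the sorts $K$, $\bS^i_m$ and $\bT^i_m$. In particular, $T$ does not eliminate imaginaries.
\end{proposition}

\begin{proof}
Let $z\in\Zz$ and let $P\in F_0[x]$ be non-zero. The polynomials $P(x+z)$ and $P(x)$ have the same leading term, so $P(a+z)/P(a)\in1+p^l\cO_j$ for all $l$ and $j$. By Fact~\ref{pcf}(ii),
\begin{equation}\tag{$\star$}
a\text{ and }a+z\text{ have the same type over }F_0\text{ in each }K_j.
\end{equation}
Put $z_1=0$ and $z_j=1$ for $j\geq2$. By density, there is $u\in K$ with $u\in z_j+p\cO_j$ for all $j$. Since $n\geq2$, we have $u\notin H$.

Suppose that $a+H$ has a code. Then there are a $\emptyset$-definable $D\subseteq K/H$ containing $a+H$ and a $\emptyset$-definable injection of $D$ into a product of sorts. Let $g$ be any coordinate of this injection. We show that $a+u+H\in D$ and $g(a+u+H)=g(a+H)$, which contradicts injectivity.

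If $g$ takes values in $\bS^i_m$ or $\bT^i_m$, let $q$ be the projection from $\GL_m(K)$ onto that sort. Its fibers are $v_i$-open. If $g$ takes values in $K$, let $q$ be the identity and let $i=1$. The $\emptyset$-definable set
\[Y=\{(x,y):x+H\in D\text{ and }g(x+H)=q(y)\}\]
contains a point $(a,b)$. Corollary~\ref{sets} gives a smooth absolutely irreducible variety $W$ and a morphism $(\xi,\eta)$, both over $F_0$, such that $W(K)$ is mapped into $Y$ and some $w_i\in W(K)$ is mapped to $(a,b)$.

For $j\neq i$, $(\star)$ provides $w_j\in W(K_j)$ with $\xi(w_j)=a+z_j-z_i$. This equation also holds for $j=i$. By Fact~\ref{ppc}(iv), choose $w\in W(K)$ sufficiently $v_j$-close to $w_j$ for all $j$. Then $\xi(w)\in a+u-z_i+p\cO_j$ for all $j$, so $\xi(w)\in a+u+H$. Hence $a+u+H\in D$ and
\[g(a+u+H)=q(\eta(w)).\]
The left hand side does not depend on $w$, while $\eta(w)$ can be taken arbitrarily $v_i$-close to $b$. For either kind of $q$, this forces $g(a+u+H)=q(b)=g(a+H)$.
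\end{proof}

\begin{remark}
The step of \cite{MR} that fails is in \S2.7. There, a finite set $C$ is to be recovered from a quantifier free type $p_C$, which is the union of one type for each valuation. The $i$-th of these types depends only on the projection of $C$ to the $i$-th valuation, counted with multiplicities. So $p_C$ does not distinguish $\{(0,0),(1,1)\}$ from $\{(0,1),(1,0)\}$ in the product of two value groups. The relation $\rho$ in $\bR_m$ retains the matching that $p_C$ loses.
\end{remark}

\begin{thebibliography}{HMR18}

\bibitem[Cha02]{Cha} Z.~Chatzidakis, \emph{Properties of forking in $\omega$-free pseudo-algebraically closed fields}, J. Symbolic Logic \textbf{67} (2002), 957--996.

\bibitem[vdD84]{vdD} L.~van den Dries, \emph{Algebraic theories with definable Skolem functions}, J. Symbolic Logic \textbf{49} (1984), 625--629.

\bibitem[EJ90]{EJ} I.~Efrat and M.~Jarden, \emph{Free pseudo $p$-adically closed fields of finite corank}, J. Algebra \textbf{133} (1990), 132--150.

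\bibitem[Gon26]{Gon} B.~Gonz\'alez Leandro, \emph{Imaginaries in perfect bounded pseudo algebraically closed fields with finitely many independent valuations}, arXiv:2604.00123, 2026.

\bibitem[Gro87]{Gro} C.~Grob, \emph{Die Entscheidbarkeit der Theorie der maximalen pseudo $p$-adisch abgeschlossenen K\"orper}, Ph.D. thesis, Konstanz, 1987.

\bibitem[HJ88]{HJ} D.~Haran and M.~Jarden, \emph{The absolute Galois group of a pseudo $p$-adically closed field}, J. Reine Angew. Math. \textbf{383} (1988), 147--206.

\bibitem[HHM06]{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. \textbf{597} (2006), 175--236.

\bibitem[Hru02]{HruPAC} E.~Hrushovski, \emph{Pseudo-finite fields and related structures}, in Model theory and applications, Quad. Mat. \textbf{11} (2002), 151--212.

\bibitem[Hru14]{HruDef} E.~Hrushovski, \emph{Imaginaries and definable types in algebraically closed valued fields}, in Valuation theory in interaction, Eur. Math. Soc., 2014; arXiv:1403.7326.

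\bibitem[HMR18]{HMR} E.~Hrushovski, B.~Martin and S.~Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R.~Cluckers, J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.

\bibitem[Jar91]{Jar} M.~Jarden, \emph{Algebraic realization of $p$-adically projective groups}, Compositio Math. \textbf{79} (1991), 21--62.

\bibitem[Joh20]{Joh} W.~Johnson, \emph{On the proof of elimination of imaginaries in algebraically closed valued fields}, Notre Dame J. Form. Log. \textbf{61} (2020), 363--381.

\bibitem[Mac76]{Mac} A.~Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic \textbf{41} (1976), 605--610.

\bibitem[Mon17]{Mon} S.~Montenegro, \emph{Pseudo real closed fields, pseudo $p$-adically closed fields and $\mathrm{NTP}_2$}, Ann. Pure Appl. Logic \textbf{168} (2017), 191--232.

\bibitem[MR21]{MR} S.~Montenegro and S.~Rideau-Kikuchi, \emph{Imaginaries, invariant types and pseudo $p$-adically closed fields}, Trans. Amer. Math. Soc. \textbf{374} (2021), 803--828. Statements and section numbers are quoted from arXiv:1802.00256.

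\bibitem[PR84]{PR} A.~Prestel and P.~Roquette, \emph{Formally $p$-adic fields}, Lecture Notes in Math. \textbf{1050}, Springer, 1984.

\end{thebibliography}

\end{document}
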